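\documentclass[leqno,preprint,1p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the orthogonality of the exceptional Bannai-Ito polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo and Tsujimoto that the 1-step exceptional Bannai-Ito polynomials are orthogonal on a finite grid. The Bannai-Ito operator is split into two parts, one for each reflection. An elementary identity then writes each term of the orthogonality sum as a multiple of the corresponding classical term, plus two terms which cancel in pairs along the grid. The 8 classes of gauge factors and both parities of the grid size are treated together, and the norms are obtained in closed form. The same splitting proves the intertwining relations of the generalized Darboux transformation in a few lines.
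\end{abstract}

\begin{keyword}
Exceptional orthogonal polynomials \sep Bannai-Ito polynomials \sep Darboux transformation \sep Picone identity
\MSC[2010] primary 33C45 \sep 33C47 \sep secondary 42C05
\end{keyword}
\end{frontmatter}

\section{Introduction}
\subsection{Bannai-Ito polynomials}

Let $R$ and $S$ be the reflections
$$
R[f](x)=f^R(x)=f(-x),\qquad S[f](x)=f^S(x)=f(-x-1).
$$
We call $f$ $R$-even or $R$-odd if $f^R=f$ or $f^R=-f$, and similarly for $S$. All functions are meromorphic. Square brackets denote the action of an operator, and a function inside a product of operators acts by multiplication.

The monic Bannai-Ito polynomials $B_n$ \cite{BI} satisfy $H[B_n]=\lambda_nB_n$ \cite{TVZ}, where
\begin{equation}\label{eq:H}
H=\alpha(R-I)+\beta(S-I),\quad
\alpha=-\frac{(x-\rho_1)(x-\rho_2)}{2x},\quad
\beta=\frac{(x-r_1+\frac12)(x-r_2+\frac12)}{2x+1}.
\end{equation}
Here $\lambda_n=n/2$ for even $n$, and $\lambda_n=r_1+r_2-\rho_1-\rho_2-(n+1)/2$ for odd $n$.

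Fix $N\geq2$, and assume $r_2=\rho_2+N/2$ if $N$ is odd and $\rho_1=-\rho_2-N/2$ if $N$ is even. Put
$$
x_{2j}=\rho_2+j,\qquad x_{2j+1}=-\rho_2-j-1,
$$
so that $S$ exchanges $x_{2j}$ with $x_{2j+1}$, and $R$ exchanges $x_{2j-1}$ with $x_{2j}$. The Bannai-Ito grid $\G=\{x_0,\ldots,x_{N-1}\}$ has the end points
\begin{equation}\label{eq:ends}
x_0=\rho_2,\qquad
x_{N-1}=\begin{cases}r_2-\frac12,& N\text{ odd},\\ \rho_1,& N\text{ even}.\end{cases}
\end{equation}
As in \cite{LT}, we take the parameters in the positive definite range, and we start from the following classical facts \cite{TVZ}. The points of $\G$ are distinct, and
\begin{equation}\label{eq:classical}
\sum_{x\in\G}\omega(x)B_n(x)B_k(x)=h_n\delta_{nk},\qquad h_n>0\qquad(0\leq n,k<N).
\end{equation}
The weight $\omega$ is a meromorphic function, finite and positive on $\G$, such that
\begin{equation}\label{eq:sym}
\omega\alpha\ \text{ is $R$-even},\qquad \omega\beta\ \text{ is $S$-even}.
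\end{equation}
The recurrence coefficients $h_1/h_0$ and $h_2/h_1$ contain the factors $\prod_{i,j}(\rho_i-r_j+\frac12)$ and $\rho_1+\rho_2+1$, respectively \cite[Section 4]{TVZ}. Hence
\begin{equation}\label{eq:nondeg}
\rho_i\neq r_j-\tfrac12\quad(i,j=1,2),\qquad \rho_1+\rho_2\neq-1\quad\text{if }N>2.
\end{equation}

\subsection{Exceptional Bannai-Ito polynomials}

Exceptional orthogonal polynomials are eigenfunctions of a differential or difference operator whose degree sequence may have gaps \cite{GKM,Duran}. Luo and Tsujimoto \cite{LT} constructed such an extension of the Bannai-Ito polynomials by a generalized Darboux transformation. Their main result \cite[Theorems 4.9 and 4.11]{LT} is an orthogonality relation with an explicit weight, on a grid which depends on the seed solution and on the parity of $N$.

Their proof, the only one we know of, has four stages. The transformed operator is found by comparing coefficients in an intertwining relation. A symmetry criterion for Dunkl shift operators is established. A difference equation for the new weight is solved. Finally, the grid is located by means of the zeros of the exceptional polynomials and of the coefficients of the transformed operator.

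The purpose of this paper is to replace these stages by one pointwise identity, which reduces the exceptional orthogonality relation to \eqref{eq:classical}. No result of \cite{LT} is used in the proofs.

Several ingredients come from earlier work. The polynomials, the weight, the grids and the auxiliary functions $u,v,U,V$ below all occur, in other notation, in \cite{LT}. The decomposition of $H$ into one operator for each reflection is familiar from the degenerate double affine Hecke algebra \cite{Gro,GVZ}. Our identity is an analogue of Picone's identity \cite{Picone} and of the ground state representation for Jacobi matrices \cite{FSW}. The principle that a Darboux transformation multiplies norms by differences of eigenvalues is classical \cite{Crum}; see \cite{OS} for finite lattices.

In Section 2 we prove the identity. We also derive the intertwining relations, although the proof of orthogonality does not need them. In Section 3 we treat the 8 classes of seed solutions by a single computation. In Section 4 we sum the identity over the grid and obtain the main result, Theorem \ref{thm:main}. Section 5 contains concluding remarks.

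\section{Generalized Darboux transformation}

Put $b=r_1+r_2$. Since $\beta+\beta^S=-b$, we have
\begin{equation}\label{eq:split}
K:=H-b=X+Y,\qquad X=\alpha(R-I),\qquad Y=\beta S+\beta^S.
\end{equation}
Let $\phi$ be a seed solution, $H[\phi]=\mu\phi$, and put
\begin{equation}\label{eq:uv}
u=X[\phi],\qquad v=Y[\phi],\qquad \nu=\mu-b,\qquad\text{so that}\quad u+v=\nu\phi.
\end{equation}
The transformation is defined when neither $u$ nor $v$ vanishes identically, and it is given by
$$
\F=v^{-1}Y-u^{-1}X.
$$
This is the operator $\F_\phi$ of \cite{LT}, where the notation is $u=-\alpha\chi$ and $v=\tilde\chi$. For every $f$, the function $X[f]/\alpha$ is $R$-odd and $Y[f]$ is $S$-even. Therefore
\begin{equation}\label{eq:even}
X[f]/u\ \text{ is $R$-even},\qquad Y[f]/v\ \text{ is $S$-even}.
\end{equation}

\begin{lemma}\label{lem:key}
For any functions $f$ and $g$,
\begin{equation}\label{eq:key}
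-\omega uv\,\F[f]\,\F[g]=\omega\,(K-\nu)[f]\,K[g]+\nu\,(J_R+J_S),
\end{equation}
where
$$
J_R=\omega X[g]\Big(f-\frac{\phi}{u}X[f]\Big)\ \text{ is $R$-odd},\qquad
J_S=\omega Y[g]\Big(f-\frac{\phi}{v}Y[f]\Big)\ \text{ is $S$-odd}.
$$
\end{lemma}

\begin{proof}
Expanding both sides shows that
$$
-uv\,\F[f]\,\F[g]=\big(X[f]+Y[f]\big)\big(X[g]+Y[g]\big)
-(u+v)\Big(\frac{X[f]X[g]}{u}+\frac{Y[f]Y[g]}{v}\Big).
$$
Substitute $u+v=\nu\phi$, subtract and add $\nu f\,(X[g]+Y[g])$, and multiply by $\omega$. This gives \eqref{eq:key}. Moreover,
\begin{equation}\label{eq:J}
J_R=\omega\alpha\cdot\frac{X[g]}{u}\cdot(f\phi^R-\phi f^R),\qquad
J_S=\omega\beta\cdot\frac{Y[g]}{v}\cdot(f\phi^S-\phi f^S).
\end{equation}
In each product the first two factors are even, by \eqref{eq:sym} and \eqref{eq:even}, and the third is odd.
\end{proof}

\subsection{Intertwining relations}

Define
$$
\B=Xv-Yu,\qquad L=-u^{-1}Xv-v^{-1}Yu,\qquad H^{(1)}=\mu+L.
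$$
Since $Y[u]=Y[\nu\phi-v]=(\nu+b)v=\mu v$, we have
$$
H^{(1)}=\frac{\tilde\chi^R}{\chi}(R-I)+\frac{\alpha^S\beta\chi^S}{\tilde\chi}(S-I)+\frac{\tilde\chi^R-\tilde\chi}{\chi}.
$$
Thus $H^{(1)}$ and $\B$ are the operators of \cite{LT}, and the next statement is \cite[Theorem 2.5]{LT}.

\begin{theorem}\label{thm:DT}
We have $\F H=H^{(1)}\F$ and $H\B=\B H^{(1)}$, together with
$$
\B\F=(H-\mu)(H-b),\qquad \F\B=(H^{(1)}-\mu)(H^{(1)}-b).
$$
\end{theorem}

\begin{proof}
The operator $X$ commutes with $R$-even functions, and $Y$ with $S$-even functions. So \eqref{eq:even} gives $X\frac{\phi}{u}X=X$ and $Y\frac{\phi}{v}Y=Y$. From $u+v=\nu\phi$ we get
$$
v\F=K-\nu\tfrac{\phi}{u}X,\qquad -u\F=K-\nu\tfrac{\phi}{v}Y,\qquad
vL=\B-\nu\tfrac{\phi}{u}Xv,\qquad -uL=\B+\nu\tfrac{\phi}{v}Yu.
$$
Multiplying these on the left by $X,Y,X,Y$, respectively, we find
$$
Xv\F=X(K-\nu),\qquad -Yu\F=Y(K-\nu),\qquad
X\B=Xv(L+\nu),\qquad Y\B=-Yu(L+\nu).
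$$
The sum of the first two equations is $\B\F=K(K-\nu)$, and the sum of the last two is $K\B=\B(L+\nu)$. Combining the same pairs with the coefficients $-u^{-1}$ and $v^{-1}$ gives $L\F=\F(K-\nu)$ and $\F\B=L(L+\nu)$. These are the four assertions.
\end{proof}

\section{Quasi-polynomial seed solutions}

We label the 8 classes of \cite{LT} by the pairs of subsets $P,Q\subseteq\{1,2\}$ whose sizes have the same parity:
$$
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
P&\emptyset&\{1,2\}&\{1,2\}&\emptyset&\{1\}&\{2\}&\{2\}&\{1\}\\
Q&\emptyset&\{1,2\}&\emptyset&\{1,2\}&\{1\}&\{2\}&\{1\}&\{2\}
\end{array}
$$
Factorize the coefficients of $H$ as $\alpha=-\eta\zeta/(2x)$ and $\beta=\theta\tau/(2x+1)$, where
$$
\eta=\prod_{i\in P}(x-\rho_i),\quad \zeta=\prod_{i\notin P}(x-\rho_i),\quad
\theta=\prod_{j\in Q}(x-r_j+\tfrac12),\quad \tau=\prod_{j\notin Q}(x-r_j+\tfrac12).
$$
The gauge factor is
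$$
\xi=\frac{\prod_{j\in Q}\Gamma(\frac12+r_j+x)\Gamma(\frac12+r_j-x)}{\prod_{i\in P}\Gamma(\rho_i-x)\Gamma(1+\rho_i+x)}.
$$
We use it only through the relations
\begin{equation}\label{eq:gauge}
\xi^R/\xi=\eta^R/\eta,\qquad \xi^S/\xi=\theta^S/\theta,
\end{equation}
which follow from $\Gamma(z+1)=z\Gamma(z)$.

Let a prime indicate that the signs of $\rho_i$ $(i\in P)$ and $r_j$ $(j\in Q)$ are reversed. Put $\epsilon=(-1)^{|P|}=(-1)^{|Q|}$ and $\kappa=\frac12(\rho_1+\rho_2-r_1-r_2)+\frac14$. The seed of index $(d,m)$ is $\phi=\xi p$, where $p=B'_m$.

\begin{lemma}\label{lem:seed}
We have $H[\phi]=\mu\phi$ with $\mu=\epsilon(\lambda'_m+\kappa')-\kappa$. Furthermore $u=\frac12\xi\zeta U$ and $v=\xi V$, where $U$ and $V$ are the polynomials
\begin{equation}\label{eq:UV}
U=\frac{\eta p-\eta^Rp^R}{x},\qquad V=\theta^S\,\frac{\tau p^S-\tau^Sp}{2x+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gauge}, $\xi^{-1}H\xi=\epsilon(\alpha'R+\beta'S)-(\alpha+\beta)$. Now
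$$
\alpha+\beta=\kappa-\frac{\rho_1\rho_2}{2x}+\frac{r_1r_2}{2x+1},
$$
and reversing the signs multiplies both $\rho_1\rho_2$ and $r_1r_2$ by $\epsilon$. Hence $\xi^{-1}H\xi=\epsilon(H'+\kappa')-\kappa$, which gives $\mu$. The formulas for $u$ and $v$ follow on inserting \eqref{eq:gauge} into \eqref{eq:uv}. The numerators in \eqref{eq:UV} vanish at $x=0$ and $x=-\frac12$, respectively, so $U$ and $V$ are polynomials.
\end{proof}

\section{Exceptional Bannai-Ito polynomials}

For a polynomial $f$, put $\partial[f]=(f-f^R)/x$. Then $\partial[f]$, $X[f]=\frac12\eta\zeta\,\partial[f]$ and $Y[f]$ are polynomials. The normalizing factor of \cite{LT} is $r=\tilde\chi\chi\eta/(x\xi)=vU$. The exceptional Bannai-Ito polynomials and their weight are
\begin{align}
B^{(1)}_n&=r\,\F[B_n]=U\,Y[B_n]-\eta V\,\partial[B_n],\label{eq:B1}\\
\hat\omega&=\frac{\tilde\chi\chi\alpha}{r^2}\,\omega=-\frac{uv}{r^2}\,\omega=-\frac{\zeta\omega}{2UV}.\label{eq:w1}
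\end{align}
In \cite{LT} the weight may also carry an even 1-periodic factor. Such a factor takes the same value at every $x_s$, so we omit it. By Theorem \ref{thm:DT}, $rH^{(1)}r^{-1}[B^{(1)}_n]=\lambda_nB^{(1)}_n$.

\subsection{Orthogonality}

The exceptional grid $\G^{(1)}$ is obtained from $\G$ by the following rule:
\begin{itemize}
\item delete $x_0$ if $2\notin P$;
\item delete $x_{N-1}$ if $N$ is even and $1\notin P$;
\item adjoin $x_N$ if $N$ is odd and $2\in Q$.
\end{itemize}
By \eqref{eq:ends}, a deleted point is a zero of $\zeta$. An adjoined point is a zero of $V$, because $\theta^S(x_N)=\theta(x_{N-1})=0$. The rule gives the grids listed in \cite[Theorem 4.11]{LT}:
$$
\begin{array}{c|cc}
\G^{(1)}& N\text{ odd}& N\text{ even}\\ \hline
\{x_0,\ldots,x_{N-1}\}& d=3,7& d=2,3\\
\{x_1,\ldots,x_{N-1}\}& d=1,5& d=5,8\\
\{x_0,\ldots,x_{N}\}& d=2,6& \\
\{x_1,\ldots,x_{N}\}& d=4,8& \\
\{x_0,\ldots,x_{N-2}\}& & d=6,7\\
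\{x_1,\ldots,x_{N-2}\}& & d=1,4
\end{array}
$$

For the orthogonality relation to have a meaning, $\G^{(1)}$ must be nonempty and $\hat\omega$ must have no pole on it. We assume this from now on. The next lemma shows that no further genericity assumption is needed.

\begin{lemma}\label{lem:reg}
The polynomial $V$ has no zero on $\G$. If $x_N$ is adjoined, then $\omega(x_N)=0$.
\end{lemma}

\begin{proof}
Let $z\in\G$. If $\zeta(z)\neq0$, then $z\in\G^{(1)}$, and $V(z)\neq0$ by \eqref{eq:w1}.

If $\zeta(z)=0$, then $(\theta\tau)(z)\neq0$ by \eqref{eq:nondeg}. In particular $z\neq r_2-\frac12$, so $z^*=-z-1$ is another point of $\G$. We have $\zeta(z^*)\neq0$, since otherwise $P=\emptyset$ and $\rho_1+\rho_2=-1$, whence $N=2$ and $\G^{(1)}$ is empty. Thus $V(z^*)\neq0$. The function $\omega\tau/V=(2x+1)\omega\beta/(\theta V)$ is $S$-odd by \eqref{eq:sym} and \eqref{eq:UV}. It is finite at $z^*$, hence at $z$, and so $V(z)\neq0$.

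Let $x_N$ be adjoined. Then $\zeta\omega=-2\hat\omega UV$ vanishes at $x_N$. So does $\theta\tau\omega$, which is $S$-odd and vanishes at $x_{N-1}$. By \eqref{eq:nondeg}, $\zeta$ and $\theta\tau$ have no common zero. Therefore $\omega(x_N)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
For each of the 8 classes of seed solutions, for both parities of $N$, and for $0\leq n,k<N$,
\begin{equation}\label{eq:main}
\sum_{x\in\G^{(1)}}\hat\omega(x)B^{(1)}_n(x)B^{(1)}_k(x)=(\lambda_n-\mu)(\lambda_n-r_1-r_2)\,h_n\,\delta_{nk}.
\end{equation}
\end{theorem}

\begin{proof}
Take $f=B_n$ and $g=B_k$ in Lemma \ref{lem:key}. By \eqref{eq:B1} and \eqref{eq:w1}, it reads
\begin{equation}\label{eq:point}
\hat\omega B^{(1)}_nB^{(1)}_k=(\lambda_n-\mu)(\lambda_k-b)\,\omega B_nB_k+\nu J_R+\nu J_S.
\end{equation}
Inserting Lemma \ref{lem:seed} and \eqref{eq:gauge} into \eqref{eq:J}, we get
\begin{equation}\label{eq:Jpoly}
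J_R=-\hat\omega\,\eta V\cdot\partial[g]\big(Uf-\eta p\,\partial[f]\big),\qquad
J_S=\frac{\omega\tau}{V}\cdot Y[g]\,\frac{\theta^Sp^Sf-\theta pf^S}{2x+1}.
\end{equation}
In both formulas the expression after the dot is a polynomial. Hence $J_R$ is finite on $\G^{(1)}$. By Lemma \ref{lem:reg}, $J_S$ is finite on $\G$, and therefore, being $S$-odd, on $\G\cup\G^{(1)}$.

At a deleted point, $\zeta=0$ gives $X[f]=X[g]=0$ and $V=\nu p$, so that
$$
\nu J_S=\omega Y[g]\Big(\nu f-\frac{\nu p}{V}Y[f]\Big)=-\omega\,K[g]\,(K-\nu)[f].
$$
Thus \eqref{eq:point} holds at a deleted point with its left-hand side and the term $\nu J_R$ omitted. Now sum over $\G\cup\G^{(1)}$. Since $\omega$ vanishes at an adjoined point, \eqref{eq:classical} gives
$$
\sum_{\G^{(1)}}\hat\omega B^{(1)}_nB^{(1)}_k
=(\lambda_n-\mu)(\lambda_k-b)\,h_n\delta_{nk}+\nu\sum_{\G^{(1)}}J_R+\nu\sum_{\G\cup\G^{(1)}}J_S.
$$

In the sum of $J_R$, the values at $x_{2j-1}$ and $x_{2j}$ cancel. The only possible unpaired points are $x_0=\rho_2$ when $2\in P$, the point $x_{N-1}=\rho_1$ when $N$ is even and $1\in P$, and an adjoined $x_N$. Each is a zero of $\eta V$, hence of $J_R$ by \eqref{eq:Jpoly}.

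In the sum of $J_S$, the values at $x_{2j}$ and $x_{2j+1}$ cancel. There is an unpaired point only when $N$ is odd and $2\notin Q$, namely $x_{N-1}=r_2-\frac12$. It is a zero of $\tau$, hence of $J_S$ by \eqref{eq:Jpoly}.

Both sums vanish, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}
At an adjoined point the quotient \eqref{eq:w1} has a removable singularity. When $(\tau U)(x_N)\neq0$, its value can be read off from $(\omega\tau/V)(x_N)=-(\omega\tau/V)(x_{N-1})$. As in \cite{LT}, the weight $\hat\omega$ need not be positive. Some norms may also vanish: for even $N$ we have $\lambda_{N-1}=r_1+r_2$, so the last norm in \eqref{eq:main} is zero.
\end{remark}

\begin{example}
For $(d,m)=(3,1)$, Lemma \ref{lem:seed} gives $\mu=b-1$. The norms $h^{(1)}_n$ in \eqref{eq:main} therefore satisfy
$$
\frac{h^{(1)}_n}{h^{(1)}_{n-1}}=\frac{(\lambda_n-b)(\lambda_n-b+1)}{(\lambda_{n-1}-b)(\lambda_{n-1}-b+1)}\cdot\frac{h_n}{h_{n-1}}.
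$$
For odd $N$, inserting the recurrence coefficients $h_n/h_{n-1}$ of \cite[Section 4]{TVZ} reproduces both expressions in \cite[Example 4.13]{LT}, the one case for which norms are displayed there.
\end{example}

\section{Concluding remarks}

Theorem \ref{thm:main} contains the orthogonality theorem of \cite{LT}, with the same polynomials, weight and grids, and it evaluates the norms for every seed. Its proof uses neither the transformed operator nor the zeros of $B^{(1)}_N$. The different grids have a common explanation: they are chosen so that each unpaired point is a zero of the factor $\eta V$ of $J_R$ or of the factor $\tau$ of $J_S$. We have not revisited the separate results of \cite{LT} on degree sequences, positivity and multiple-step determinants.

The splitting \eqref{eq:split} is not unique. One may replace $X$ by $\alpha R+\alpha^R$, or $Y$ by $\beta(S-I)$, or both, and change the constant $b$ accordingly. These choices correspond to the three further transformations listed in \cite[Section 5]{LT}. Since \eqref{eq:even} and \eqref{eq:J} remain true, Lemma \ref{lem:key} and Theorem \ref{thm:DT} hold for them with the same proofs. We have not worked out the corresponding grids.

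\begin{thebibliography}{99}
\bibitem{BI} E. Bannai, T. Ito, Algebraic Combinatorics I: Association Schemes, Benjamin/Cummings, Menlo Park, 1984.
\bibitem{Crum} M.M. Crum, Associated Sturm-Liouville systems, Quart. J. Math. Oxford (2) 6 (1955) 121--127.
\bibitem{Duran} A.J. Dur\'an, Exceptional Charlier and Hermite orthogonal polynomials, J. Approx. Theory 182 (2014) 29--58.
\bibitem{FSW} R.L. Frank, B. Simon, T. Weidl, Eigenvalue bounds for perturbations of Schr\"odinger operators and Jacobi matrices with regular ground states, Comm. Math. Phys. 282 (2008) 199--208.
\bibitem{GVZ} V.X. Genest, L. Vinet, A. Zhedanov, The non-symmetric Wilson polynomials are the Bannai-Ito polynomials, Proc. Amer. Math. Soc. 144 (2016) 5217--5226.
\bibitem{GKM} D. G\'omez-Ullate, N. Kamran, R. Milson, An extended class of orthogonal polynomials defined by a Sturm-Liouville problem, J. Math. Anal. Appl. 359 (2009) 352--367.
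\bibitem{Gro} W. Groenevelt, Fourier transforms related to a root system of rank 1, Transform. Groups 12 (2007) 77--116.
\bibitem{LT} Y. Luo, S. Tsujimoto, Exceptional Bannai-Ito polynomials, J. Approx. Theory 239 (2019) 144--173; arXiv:1711.08049.
\bibitem{OS} S. Odake, R. Sasaki, Multi-indexed ($q$-)Racah polynomials, J. Phys. A 45 (2012) 385201.
\bibitem{Picone} M. Picone, Sui valori eccezionali di un parametro da cui dipende un'equazione differenziale lineare ordinaria del second'ordine, Ann. Scuola Norm. Sup. Pisa 11 (1910) 1--141.
\bibitem{TVZ} S. Tsujimoto, L. Vinet, A. Zhedanov, Dunkl shift operators and Bannai-Ito polynomials, Adv. Math. 229 (2012) 2123--2158.
\end{thebibliography}

\end{document}
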